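\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lp}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Steady states of the Lorentz gas far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Lorentz gas with a constant field and a Gaussian thermostat, without assuming that the field is small. For dense arrays of discs, and fields up to any fixed fraction of the curvature, we prove that there is a unique steady state and compute its current to leading order in the width of the gaps. The result is an explicit nonlinear current--field law. For general finite horizon tables and fields below the curvature there are finitely many steady states. We show that their number can be arbitrarily large, so that uniform hyperbolicity alone does not give uniqueness.
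\end{abstract}

\maketitle

\section{Introduction}

The Lorentz gas with a constant field and a Gaussian thermostat \cite{MH} is the basic deterministic model of electrical conduction. For weak fields it is well understood. Chernov, Eyink, Lebowitz and Sinai \cite{CELS} constructed its steady state and proved Ohm's law, and the theory was extended to general small forces in \cite{Ch,CZZ}. Demers and Zhang \cite{DZ} showed that these and many other perturbations inherit the spectral gap of the unperturbed billiard; see \cite{DL} for a recent survey. All of these results on driven billiards are perturbative in the field. They hold below an unspecified threshold and evaluate the current only to first order.

Much less is known at fields of order one. Wojtkowski \cite{W} observed that a conformal map turns the dynamics into an ordinary billiard, which is dispersing as long as the field is smaller than the curvature of the scatterers. The system is therefore hyperbolic in this range, and this has been taken to imply ergodicity \cite[Section 3.3.3]{D}. However, the invariant measure of the ordinary billiard is infinite and does not descend to the torus, so Sinai's argument does not apply. As far as we know, neither uniqueness of the steady state nor a formula for its current has been proved beyond weak fields. What is known there is numerical \cite{MH,DM,BDL}.

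In this paper we prove three results for fields below the curvature.
\begin{itemize}
\item[(i)] Every finite horizon table has finitely many steady states, and they describe almost every trajectory.
\item[(ii)] A dense array of discs has exactly one steady state. To leading order in the width $w$ of the gaps, its current is the velocity of an explicit biased random walk. For the triangular array of \cite{MH}, with unit discs and the field along a row of discs,
\[
|J|\sim \frac{2w\,\sinh(|E|/2)}{\pi\int_D e^{E\cdot q}\,dq}\qquad (w\to0,\ 0<|E|<1),
\]
where $D$ is the region between three touching discs, centred at the origin.
\item[(iii)] There are finite horizon tables with arbitrarily many steady states, even though the field is as small as we please compared with both the curvature and the inverse free path.
\end{itemize}

Our main result is (ii). It is obtained by perturbing from a different limit than in \cite{DZ}. When the discs touch, the particle is confined to a cell, and the dynamics in a cell is conservative however strong the field. Opening the gaps is a singular perturbation of this system. The cells have cusps, the free path is not bounded below, and the Jacobian is not close to $1$, so the hypotheses of \cite{DZ} fail. The current is of order $w$, which is below the H\"older errors of the perturbation theory of \cite{KL}. Moreover, (iii) shows that a steady state can sit in a very small part of phase space, so the behaviour of typical trajectories over finitely many gaps does not determine the answer.

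We work with a pair of variation norms, one along unstable curves for densities and one along stable curves for observables. Both satisfy Lasota--Yorke inequalities uniformly as the gaps close. A compensated compactness argument then computes the measure of sets of size $w$ from the weak limit of the steady state alone.

Several of the ingredients have a history. The random walk picture at zero field is due to Machta and Zwanzig \cite{MZ}; for metastable interval maps see \cite{GHW,DW}. The use of variation goes back to \cite{LY}, and our superpositions of curves are a version of the standard families of \cite{CD}. The analysis of narrow necks follows that of cusps in \cite{Ma,CM2}, and Proposition~\ref{prop:cc} is modelled on the div--curl lemma \cite{Mu}. The only deep result that we quote is the ergodicity of dispersing billiards with cusps \cite{R}.

Section~\ref{results} contains the statements. In Section~\ref{common} we introduce the maps and norms common to (i) and (ii) and prove the geometric estimates. The Lasota--Yorke inequalities and (i) are proved in Section~\ref{sec:finite}, (ii) in Section~\ref{sec:dense}, and (iii) in Section~\ref{sec:many}.

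\section{Setting and Results}\label{results}

\subsection{The model}
Let $\Lambda\subset\R^2$ be a lattice. A \emph{table} $Q$ is the closure of the complement of a $\Lambda$-periodic family of disjoint compact convex scatterers, finitely many modulo $\Lambda$. Their boundaries are $C^3$, with curvature $\K\ge\K_{\min}>0$. A particle of unit speed reflects elastically at $\partial Q$ and in between obeys
\begin{equation}\label{flow}
\dot q=v,\qquad \dot v=E-(E\cdot v)v ,
\end{equation}
where $E\in\R^2$ is the field. This defines a flow $\Phi^t$ on $(Q/\Lambda)\times S^1$. Let $\tau_{\max}(E)$ be the supremum of the lengths of solutions of \eqref{flow} that stay in $Q$.

A \emph{steady state}, or physical measure, is a probability measure $\nu$ whose basin
\[
\Big\{z:\ \frac1t\int_0^t f(\Phi^sz)\,ds\to\nu(f)\ \text{ for all continuous } f\Big\}
\]
has positive Lebesgue measure. Its \emph{current} $J(\nu)=\int v\,d\nu$ equals $\lim q(t)/t$ on the basin.

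\subsection{A result for general tables}

\begin{theorem}\label{thm:finite}
If $|E|<\K_{\min}$ and $\tau_{\max}(E)<\infty$, there are finitely many steady states, and their basins cover almost every point.
\end{theorem}

\subsection{Dense arrays of discs}
Fix a $\Lambda$-periodic packing of discs in which each component of the complement, called a \emph{cell}, is bounded by three mutually tangent discs. Let $R$ be the largest radius. Let $Q_w$ be the table obtained by reducing every radius by $w/2$, so that a gap of width $w$ opens at each contact point.

For adjacent cells $D,D'$ with common contact point $q_{DD'}$, put
\begin{equation}\label{rates}
r_E(D,D')=\frac{e^{E\cdot q_{DD'}}}{\pi Z_D(E)},\qquad Z_D(E)=\int_De^{E\cdot q}\,dq .
\end{equation}
These rates are $\Lambda$-invariant and define a random walk on the cells. Choose representatives $D_i$ of the cells modulo $\Lambda$, and let $\kappa(D')\in\Lambda$ be the translation carrying a representative to $D'$. Modulo $\Lambda$ the walk is an irreducible finite Markov chain. If $(P_i(E))$ is its stationary distribution, the velocity of the walk is
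\[
j(E)=\sum_iP_i(E)\sum_{D'}r_E(D_i,D')\,\kappa(D') .
\]

\begin{theorem}\label{thm:dense}
For every $E_*<1/R$ there is $w_0>0$ such that for $0<w\le w_0$ and $|E|\le E_*$, the flow on $Q_w$ has a unique steady state $\nu_{w,E}$, and its basin has full measure. As $w\to0$, uniformly in $|E|\le E_*$,
\begin{itemize}
\item[(a)] $J(\nu_{w,E})=w\,\big(j(E)+o(1)\big)$;
\item[(b)] for every continuous $f$ on $(\R^2/\Lambda)\times S^1$,
\[
\nu_{w,E}(f)=\sum_i\frac{P_i(E)}{2\pi Z_{D_i}(E)}\int_{D_i\times S^1}f\,e^{E\cdot q}\,dq\,dv+o(1).
\]
\end{itemize}
\end{theorem}

\begin{cor}\label{cor:tri}
Consider the triangular packing of unit discs. Let $D$ be a cell centred at the origin, with contact points $q_1,q_2,q_3$, and put $Z=Z_D$ and $S(E)=\sum_le^{E\cdot q_l}$. For $|E|<1$ and small $w$, almost every trajectory satisfies
\[
\lim_{t\to\infty}\frac{q(t)}t=\frac{2w}{\pi}\cdot\frac{(\nabla\log S)(E)-(\nabla\log S)(-E)}{Z(E)/S(E)+Z(-E)/S(-E)}+o(w).
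\]
\end{cor}

Indeed, the walk alternates between translates of $D$ and $-D$. Two jumps take mean time $\pi Z(E)/S(E)+\pi Z(-E)/S(-E)$ and have mean displacement $2(\nabla\log S)(E)-2(\nabla\log S)(-E)$. If $E$ points along a row of discs, then $S(E)=1+2\cosh(|E|/2)$ and $Z(-E)=Z(E)$, which gives the formula in the introduction. The slope of the main term at $E=0$ is $w/(\pi|D|)$, the diffusion coefficient predicted in \cite{MZ}.

\subsection{Coexistence of steady states}
Uniqueness in Theorem~\ref{thm:dense} depends on the geometry.

\begin{theorem}\label{thm:many}
Let $\Lambda$, $E\neq0$, $n\ge1$ and $\ve\in(0,1)$ be given. There is a table with
\[
|E|\le\ve\,\K_{\min}\qquad\text{and}\qquad |E|\,\tau_{\max}(E')\le\ve\ \text{ for all } |E'|\le|E|,
\]
on which the flow with field $E$ has at least $n$ steady states, with distinct currents.
\end{theorem}

These tables have finite horizon at zero field, so by \cite{CELS} their steady state is unique at much weaker fields. Uniqueness is thus lost inside the uniformly hyperbolic range, and the threshold in \cite{CELS,DZ} cannot be expressed through $\K_{\min}$ and $\tau_{\max}$ alone.

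\begin{remark}
We do not prove a spectral gap or a rate of mixing. The constant $w_0$ comes from a compactness argument, so Theorem~\ref{thm:dense} does not decide whether a particular gap used in simulations is small enough.
\end{remark}

\section{Common Approach}\label{common}

\subsection{Flat coordinates}
Identify $\R^2$ with $\mathbb C$ and, following \cite{W}, put $\zeta=(e^{\bar Eq}-1)/\bar E$, with $\zeta=q$ if $E=0$. This local conformal map has scale factor $e^{E\cdot q}$. Along \eqref{flow}, $\arg\dot\zeta=\arg v+\operatorname{Im}(\bar Eq)$ is constant, so trajectories become straight lines with the usual reflection law. The curvature of a scatterer with outward normal $\mathbf n$ becomes
\[
K=e^{-E\cdot q}(\K+E\cdot\mathbf n)>0 .
\]
Translation by $l\in\Lambda$ becomes a similarity of ratio $e^{E\cdot l}$. Until Section~\ref{sec:many}, lengths are measured in the $\zeta$-plane, while time remains that of \eqref{flow}.

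An oriented line has a direction $e_\theta=e^{i\theta}$ and a coordinate $p=\langle\zeta,ie_\theta\rangle$. The billiard in the plane preserves $\lambda=d\theta\,dp=\cos\vf\,dr\,d\vf$, where $r$ is arclength on $\partial Q$ and $\vf$ is the angle with the normal. This is the flux of the invariant measure $e^{E\cdot q}dq\,dv$ on $Q\times S^1$. Integrals are with respect to $\lambda$ unless indicated otherwise.

\subsection{A class of induced maps}
We treat two cases together.
\begin{itemize}
\item[(I)] A fixed table and field as in Theorem~\ref{thm:finite}.
\item[(II)] The tables $Q_w$ with $0<w\le w_0$ and $|E|\le E_*$.
\end{itemize}
In case II, the constants $C,c>0$ and $\vt<1$ are independent of $w$ and $E$.

In case II, choose Cartesian coordinates in the $\zeta$-plane at each gap, with unit scale factor at the contact point, in which the two discs are $y\ge f_+(x)$ and $y\le-f_-(x)$. We arrange that
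\[
f_\pm(0)=\tfrac w2(1+O(w)),\qquad f'_\pm(0)=0,\qquad f''_\pm\asymp1 .
\]
The \emph{neck} is the region between the discs with $|x|\le\ell_0$, for a small constant $\ell_0$. Its two curved sides are its \emph{walls}. The rest of $\partial Q$ is the \emph{bulk}; in case I all of $\partial Q$ is bulk. Two contact points of a cell lie on a common strictly convex scatterer, so for small $\ell_0$ and $w_0$ no segment in $Q_w$ meets two necks. In particular the horizon is uniformly finite.

A \emph{flight} is the segment between two consecutive collisions. It is \emph{long} if at least one of its ends is in the bulk. Measured at the local scale, long flights have length between some $\tau_0>0$ and $C$. Cut $\partial Q$ periodically into \emph{arcs} much shorter than $\tau_0$. In case II, include the ends of the walls among the cut points and let the cut points depend continuously on $(w,E)$. The \emph{type} of a long flight is the ordered pair of arcs containing its ends. Flights of one type have nearly the same direction and are determined by $(\theta,p)$.

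There are finitely many types modulo $\Lambda$. Choose representatives, and let $M$ be the set of flights of these types. It is a bounded subset of finitely many copies of the $(\theta,p)$-plane. In case II we assign to each type the cell of its initial arc if that arc is in the bulk, and the cell of its final arc otherwise. We take the representatives in the cells $D_i$, which gives a partition $M=\bigcup M_i$.

For almost every $z\in M$, the next long flight can be written $Tz+\kappa(z)$ with $Tz\in M$ and $\kappa(z)\in\Lambda$. Let $\tau(z)$ be the time between the starts of the two flights. A \emph{step} of $T$ consists either of one collision in the bulk ($N=1$), or of a \emph{passage}, that is, $N\ge1$ collisions alternating between the walls of one neck. The \emph{symbol} of $z$ records $N$, $\kappa$ and the types of $z$ and $Tz$. An \emph{$n$-cylinder} is a set on which the first $n$ symbols are fixed. The map $T$ is invertible, with Jacobian $e^{-E\cdot\kappa}\asymp1$, and its transfer operator is
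\[
\Lp h=(he^{E\cdot\kappa})\circ T^{-1},\qquad \int\Lp h\cdot\psi=\int h\cdot\psi\circ T .
\]

\subsection{Definition of the norms}
A $C^2$ family of lines $p=p(\theta)$ has a focal point $\mathbf c(\theta)$, with $p'=-\langle \mathbf c,e_\theta\rangle$. Put $a=|\mathbf c'|=|p+p''|$, and let $b$ be the signed distance from the focal point to the moving particle. The family is diverging if $b\ge0$, and its width element is $b\,d\theta$. In flight, $a$ and $d\theta$ are constant and $b$ grows by the distance travelled. At a collision put $k=2K/\cos\vf$ and $g=(1+kb_-)^{-1}$. The mirror equation (see \cite{CM1}) reads
\begin{equation}\label{mirror}
b_+=gb_-,\qquad d\theta_+=\frac{d\theta_-}g=d\theta_-+2K|dr|,\qquad |d\vf|=\frac{d\theta_-+d\theta_+}2 ,
\end{equation}
where $d\theta_\pm$ are unsigned and $\cos\vf\,|dr|=b_\pm\, d\theta_\pm$.

Fix a large constant $A_0$. A \emph{beam} is such a family, over an interval of $\theta$, of flights of one type in $M$, with $0\le b\le A_0$ at their initial points and $a\le A_0b$ at their final points. A \emph{converging beam} is the time reversal of a beam, translated to $M$. For a density $\rho\ge0$ on a beam, extended by zero, let $V(\rho)$ be its total variation. For a bounded function $h\ge0$ on $M$ define
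\[
\|h\|_u=\inf\Big\{\int V(\rho_\alpha)\,dm(\alpha):\ h\lambda=\int(\rho_\alpha\,d\theta)\,dm(\alpha)\Big\},
\]
the infimum being over measurable families of beams with densities $\rho_\alpha$. Define $\|h\|_s$ in the same way with converging beams. Both dominate $c\int h$.

\subsection{Preliminary estimates}
Consider a passage with collisions at abscissae $x_1,\dots,x_N$ and angles $\vf_1,\dots,\vf_N$. Put $s(x)=|x|+\sqrt w$ and $s_i=s(x_i)$. Let $\gamma_{i-1}$ and $\gamma_i$ be the angles that the velocity makes with the positive $x$-axis before and after the $i$th collision, measured towards the wall and away from it respectively. For $1\le i<N$ we have $\gamma_i\in(0,\pi)$; let $\tau_i$ be the length of the corresponding flight and put $\xi_i=\sin\gamma_i/s_i$.

\begin{lemma}\label{lem:neck}
\begin{itemize}
\item[(a)] For $1\le i<N$ we have $s_{i+1}\asymp s_i$, $\tau_i\asymp s_i/\xi_i$ and $c\le\xi_i\le C\min\{i,N-i\}$. Moreover $\cos\vf_1\le Cs_1$, and $\cos\vf_i\asymp\sin\gamma_i$ for $1<i<N$.
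\item[(b)] The trajectory crosses the gap $x=0$ at most once, and $\min_i\cos\vf_i$ is attained at $i=1$ or $i=N$. Also $\sum|x_i|\le C$ and $\tau\le C(1+Nw)$.
\item[(c)] If the trajectory crosses the gap, then $s_1,s_N\le Cw^{3/10}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $f_\pm\asymp s^2$. A flight with an end on the upper wall at $x_i$ lies below the tangent line there. At each of its points in the neck, therefore,
\[
-f_-(x)\le f_+(x_i)+f'_+(x_i)(x-x_i).
\]
This gives $x_i^2\le Cs(x)^2+C|x_i|s(x)$, that is,
\begin{equation}\label{scale}
s_i\le Cs(x).
\end{equation}
The same holds for the lower wall. Hence $s_{i+1}\asymp s_i$, $\tau_i\le Cs_i$ and $\tau_i\sin\gamma_i\asymp s_i^2$. So $\tau_i\asymp s_i/\xi_i$ and $\xi_i\ge c$. With $\alpha_i=\arctan f'_\pm(x_i)\asymp x_i$, the reflection law is
\begin{equation}\label{turn}
\gamma_i=\gamma_{i-1}-2\alpha_i,\qquad\cos\vf_i=\sin\tfrac12(\gamma_{i-1}+\gamma_i).
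\end{equation}
For $1<i<N$ this gives $\frac12\sin\gamma_i\le\cos\vf_i\le\sin\gamma_i+Cs_i\le C\sin\gamma_i$.

The first flight comes from outside the neck. If $s_1\le\ell_0/2$, it passes between the walls at horizontal distance $s_1$ from $x_1$, so its slope is $O(s_1)$. Thus in all cases $|\sin\gamma_0|\le Cs_1$, whence $\cos\vf_1\le Cs_1$ and $\xi_1\le C$. By symmetry $\xi_{N-1}\le C$. Finally,
\[
|\xi_{i+1}-\xi_i|\le\frac{2|\alpha_{i+1}|}{s_{i+1}}+\frac{\tau_i\sin\gamma_i}{s_is_{i+1}}\le C .
\]

(b) Each collision changes $\dot x$ in the direction of $x_i$. So $|x|$ first decreases and then increases, and $x$ changes sign at most once. If all $x_i$ have the same sign, the angles $\frac12(\gamma_{i-1}+\gamma_i)\in(0,\pi)$ are monotone. Otherwise, say the particle moves to the right. Then these angles lie in $(0,\pi/2)$, and they first increase and then decrease. In both cases the least sine occurs at an end. By \eqref{turn}, $\sum|\alpha_i|\le C$. Therefore $\sum\tau_i\le\sum|x_{i+1}-x_i|+C\sum s_i^2\le C(1+Nw)$.

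(c) By symmetry it suffices to bound $s_1$ for a particle moving to the right. Let $L$ be a large constant. By \eqref{scale} there is a first index $i_1$ with $|x_{i_1}|\le L\sqrt w$, and it is reached before any collision with $x>L\sqrt w$. Let $i_0$ be the first index with $s_{i_0}\le s_1/L$. If there is no such index below $i_1$, then $s_1\le C\sqrt w$.

Otherwise $|x_{i_0}|\asymp s_1$, and for $i_0\le i<i_1$ we have $cs_1\le\gamma_1\le\gamma_i<\pi/2$ and $\xi_i\ge cL$. So $x_{i+1}/x_i=1+O(1/L)$. Put $K_0=f''_+(0)+f''_-(0)$. If $\ell_0$ is small and $L$ is large, then for $i_0\le i\le i_1-2$,
\[
\gamma_{i+2}-\gamma_i\ge1.9\,K_0|x_i|,\qquad |x_i|-|x_{i+2}|\le1.1\,K_0x_i^2/\gamma_i ,
\]
because each of the two flights has vertical extent close to $K_0x_i^2/2$. Since $|x_i|/\gamma_i=O(1/L)$, it follows that $\gamma_{i+2}|x_{i+2}|^{3/2}\ge\gamma_i|x_i|^{3/2}$. Iterating from $i_0$ to $i_1$ or $i_1-1$ gives $s_1^{5/2}\le Cw^{3/4}$.
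\end{proof}

A \emph{branch} of a beam is a maximal interval on which the symbol is constant and no tangency occurs. Let $d\theta_i$ be the angle element after $i$ collisions, and put $G=d\theta_0/d\theta_N=g_1\cdots g_N$.

\begin{lemma}\label{lem:step}
There is $\beta>0$ such that the following hold for every beam.
\begin{itemize}
\item[(a)] $G\le\vt$ and $G\le C\cos\vf_i$ for all $i$. In a passage, also $G\le Cs_i$ for all $i$, $G\le CN^{-1-\beta}$ and $G\le Ce^{-cN\sqrt w}$.
\item[(b)] The image of each branch is a beam, and $|dG|\le C\,d\theta_0/\min_i\cos\vf_i$.
\item[(c)] For each $N$ there are at most $C$ branches with $N$ collisions.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The width never decreases, and it is at least $\tau_0\,d\theta_0$ at the first collision. By \eqref{mirror},
\begin{equation}\label{additive}
d\theta_m\ge\Big(1+\tau_0\sum_{i\le m}k_i\Big)d\theta_0 ,
\end{equation}
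which gives the first two bounds. In a passage, Lemma~\ref{lem:neck} gives $k_1\ge c/s_1$ and $k_i\asymp\tau_i/s_i^2$ for $1<i<N$. Hence $|s_{i+1}^{-1}-s_i^{-1}|\le Ck_i$, and \eqref{additive} gives $G\le Cs_i$.

Let $b_i$ be the value of $b$ just before the $i$th collision. We claim that $b_i\ge c_1s_i$ for $i\ge2$, with $c_1$ small. Indeed $b_2\ge\tau_1\ge cs_1$. Since $b/(1+kb)$ is increasing in $b$ and at least $b-kb^2$, induction gives
\[
b_{i+1}\ge\tau_i+c_1s_i-Cc_1^2\tau_i\ge c_1(s_i+\tau_i)\ge c_1s_{i+1}.
\]
Thus $1/g_i\ge1+c/\xi_i$ for $1<i<N$. As $\xi_i\le w^{-1/2}$, we get $G\le Ce^{-cN\sqrt w}$. Using \eqref{additive} for the first half of the collisions and $\xi_i\le C(N-i)$ for the second half,
\[
1/G\ge cN\prod_{N/2<i<N}\Big(1+\frac c{N-i}\Big)\ge cN^{1+\beta}.
\]

(b) At a collision let $\omega_\pm=(db_\pm-\sin\vf\,dr)/b_\pm$, where $\sin\vf\,dr$ is the displacement of the collision point along the ray. Then $|\omega|=(a/b)\,d\theta$, which decreases in flight. Differentiating $b_+=gb_-$ and $g=(1+kb_-)^{-1}$,
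\[
d\log g=\omega_+-\omega_-+k\sin\vf\,dr=-(1-g)\Big(\omega_-+d\log k+\frac{\sin\vf\,dr}{b_-}\Big).
\]
Put $\Omega=(d\theta_+-d\theta_-)/\cos\vf=(1-g)\,d\theta_+/\cos\vf$. By \eqref{mirror},
\[
d\log g=-(1-g)\omega_-+O(\Omega),\qquad\omega_+=g\omega_-+O(\Omega).
\]
Since $b_+\le1/k\le C\cos\vf$, the second relation gives $a_+\le g^3a_-+C(1-g)$. Over a whole step, $a_N\le G^3a_0+C$. At the end of the new flight $b\ge\max\{\tau_0,Gb_1\}$, so there $a/b\le\vt^2A_0+C\le A_0$, provided $A_0$ is large. At its start $b\le1/k\le A_0$. So the image is a beam.

The two relations also give $|d\log g|+|\omega_+|\le|\omega_-|+C\Omega$. Summing over the step,
\[
|d\log G|\le A_0\,d\theta_0+C\sum_i\frac{d\theta_i-d\theta_{i-1}}{\cos\vf_i}\le\frac{C\,d\theta_N}{\min_i\cos\vf_i}.
\]
Multiplying by $G$ proves (b).

(c) In a diverging family leaving one wall, a ray between two rays that hit the other wall hits it too. By induction, the rays whose first $N$ collisions are on the walls form an interval. So the rays with exactly $N$ collisions in the step form at most two intervals. On these, the initial arc of the next flight changes at most $C$ times, as the collision point moves monotonically.

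The final arc changes only where the flight passes through a cut point or is tangent to an arc, at distance at least $\tau_0$ from its start. Each of these boundedly many conditions defines a graph $p_*(\theta)$ with bounded second derivative, whose focal point is that cut point or point of tangency. Our family has total angle at most $2\pi$, bounded $a$, and focal point behind the start. Hence $|p'-p_*'|\ge\tau_0$ at the intersections in question, and there are at most $C$ of them.
\end{proof}

The argument for (c) also shows that the long flights leaving a given point of $\partial Q$ form at most $C$ beams. These are pencils, with $a=0$, and $\lambda$ has density $\cos\vf$ on them. By this and time reversal,
\begin{equation}\label{smooth}
\|f1_M\|_u+\|f1_M\|_s\le C|f|_{C^1}\qquad\text{for every } C^1 \text{ function } f(\theta,p)\ge0 .
\end{equation}

\begin{lemma}\label{lem:expansive}
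If $z,z'$ have the same symbols at times $-n,\dots,n-1$, their distance is at most $C\vt^n$. If they have the same symbols at all nonnegative times, the distance between corresponding flights of their trajectories, long or not, tends to zero.
\end{lemma}

\begin{proof}
Join the two lines by a thin pencil, possibly of parallel lines. Reversing time if necessary, the pencil is not converging when it reaches the final arc. Follow it through the collisions of $z$, ignoring other scatterers. A ray between two rays that hit the same arc, or the same wall, hits it too. After each step the family is again thin: its total angle is less than $3\pi/2$, since it leaves a short arc, and its extreme rays are flights of one type. So it can be followed for $n$ steps. Its angle grows by a factor at least $\vt^{-1}$ in each step after the first, and is therefore $O(\vt^n)$ after the first. By \eqref{mirror}, this bounds the differences of the directions and of the collision points throughout the first step.

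For the second claim, apply this at time $n$. Unless the trajectories coincide, the forward alternative is impossible. So the backward one holds, and all flights of the preceding step are $C\vt^n$-close.
\end{proof}

\subsection{Duality of the norms}

\begin{lemma}\label{lem:pair}
For bounded $h,\psi\ge0$ we have $\int h\psi\le C\|h\|_u\|\psi\|_s$.
\end{lemma}

\begin{proof}
Take a beam $p_\alpha$ and a converging beam $p_{\alpha'}$ of the same type, and put $\Delta=p_\alpha-p_{\alpha'}$. The focal point of the first is behind the initial arc and that of the second is beyond the final arc. So $\Delta'\ge\tau_0/2$ and $|\Delta''|\le C$ on the common domain. The function
\[
\Pi(t)=\int h(\theta,p+t)\,\psi(\theta,p)\,d\theta\,dp ,
\]
summed over the types, is continuous. Given representations of $h$ and $\psi$, the measure $\Pi(t)\,dt$ is the superposition of the images of $\rho_\alpha\rho_{\alpha'}\,d\theta$ under $\Delta$. So for almost every $t$,
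\begin{equation}\label{Pi}
\Pi(t)=\iint\frac{\rho_\alpha\rho_{\alpha'}}{\Delta'}\big(\Delta^{-1}(t)\big)\,dm(\alpha)\,dm'(\alpha'),
\end{equation}
where the integrand is zero if $\Delta^{-1}(t)$ is undefined. Now use $\sup\rho\le V(\rho)$ and let $t\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

The main estimate is the following. Like Lemma~\ref{lem:future} below, it holds in both cases I and II.

\begin{proposition}\label{prop:ly}
For all $n\ge0$ and bounded $h,\psi\ge0$,
\begin{align}
\|\Lp^nh\|_u&\le C\vt^n\|h\|_u+C\int h,\label{lyu}\\
\|\psi\circ T^n\|_s&\le C\vt^n\|\psi\|_s+C\max_{i\le n}\int\psi\circ T^i .\label{lys}
\end{align}
Moreover $\|1_A\|_s\le C$ for every union $A$ of $n$-cylinders.
\end{proposition}

Let $\F$ be the $\sigma$-algebra generated by the cylinders. If $h$ is a $C^1$ probability density on $M$, then by \eqref{smooth} and \eqref{lyu} there is $n(h)$ such that $\|\Lp^nh\|_u\le C$ for $n\ge n(h)$.

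\begin{lemma}\label{lem:future}
For such $h$, $A\in\F$, $j\ge0$ and $n\ge j+n(h)$,
\begin{equation}\label{future}
\int_{T^{-n}A}h\le C\vt^j+C\max_{i\le j}\lambda(T^{-i}A).
\end{equation}
Every invariant set $A\in\F$ of positive measure has $\lambda(A)\ge c$.
\end{lemma}

\begin{proof}
The left side is $\int\Lp^{n-j}h\cdot1_A\circ T^j$. If $A$ is a union of cylinders of one length, apply Lemma~\ref{lem:pair} and Proposition~\ref{prop:ly}. The general case follows by approximation, since $T$ has bounded Jacobian. For invariant $A$, concentrate $h$ at a density point of $A$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} given Proposition~\ref{prop:ly}]
We are in case I. By Lemma~\ref{lem:future}, the invariant sets in $\F$ have finitely many atoms modulo $\lambda$. By \eqref{future} with $h$ constant, $\lambda(T^{-n}A)\le C\vt^j+C^{j+1}\lambda(A)$ for all $n,j$. So the measures $T^n_*\lambda$ are uniformly absolutely continuous on $\F$. Their Ces\`aro averages therefore have a weak $L^1$ limit point, which is an invariant measure on $\F$, is absolutely continuous, and charges every atom.

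Let $u$ be bounded and $\F$-measurable. By Birkhoff's theorem for this measure, the averages of $u$ converge on an invariant set in $\F$ that meets every atom in positive measure. So they converge $\lambda$-almost everywhere, to a constant on each atom.

For a continuous function $f$ on the phase space put
\[
f^*(z)=\int_0^{\tau(z)}f(\Phi^tz)\,dt .
\]
This is uniformly continuous on each type. By Lemma~\ref{lem:expansive}, $f^*\circ T^n$ differs from a function of the first $2n$ symbols by an amount that tends to zero uniformly. So the averages of $f^*$ also converge almost everywhere to a constant on each atom. Dividing by the average of $1^*=\tau\ge c$, and letting $f$ run through a countable dense set, we see that almost all of each atom lies in the basin of one measure.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ly}}
Time reversal turns $\psi\mapsto\psi\circ T$ into $h\mapsto h\circ T^{-1}=\Lp(e^{-E\cdot\kappa}h)$. It exchanges the two norms and preserves integrals, up to bounded factors. So we study $\Lp_th=\Lp(e^{-tE\cdot\kappa}h)$ for $t=0,1$.

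Let $\rho$ be a density on a beam $W$. Define the $n$-branches $I$ of $W$ by iterating the definition of a branch. Let $G_n$ be the product of the factors $G$, and $\kappa_n$ the sum of the $\kappa$, over $n$ steps. Then $\Lp_t^n$ sends $\rho$ to the densities $\rho H_n$ on the beams $T^nI$, where $H_n=G_ne^{-tE\cdot\kappa_n}$. We have
\begin{equation}\label{Hn}
H_n\le C\vt^n .
\end{equation}
For $t=0$ this is Lemma~\ref{lem:step}(a). For $t=1$, $H_n$ is comparable to the ratio of the initial to the final width in the plane, both taken at the ends of the flights. The width never decreases, and it is multiplied by at least $1+c$ along every long flight.

The sum $V_n(\rho)$ of the variations of the new densities satisfies
\begin{equation}\label{three}
V_n(\rho)\le C\vt^nV(\rho)+\sum_I\int_I\rho\,|dH_n|+\sum_I\sum_{\partial I}\rho H_n ,
\end{equation}
with one-sided limits at $\partial I$. Fix $\varsigma<1$ with $\varsigma(1+\beta)>1$. By Lemma~\ref{lem:step},
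\begin{equation}\label{sum}
\sum_I\big(\sup_IG_n\big)^\varsigma\le C^n .
\end{equation}

\smallskip\noindent\textbf{Estimating the distortion term.}
We claim that for one step and $0<\eta\le1$,
\begin{equation}\label{source}
\sum_I\int_I\rho\,|dG|\le C\eta^{1-\varsigma}V(\rho)+C\eta^{-1}\int\rho\,d\theta .
\end{equation}
By Lemmas \ref{lem:step}(b) and \ref{lem:neck}(b), it suffices to bound the integral of $d\theta_0/\cos\vf_i$ over $\{\cos\vf_i<\eta\}$ by $C\eta^{1-\varsigma}$, for $i=1$ and $i=N$. The angle $\vf_1$ is monotone on $W$ and $d\theta_0\le C\cos\vf_1\,|d\vf_1|$, so the first integral is $O(\eta)$. The angle $\vf_N$ is monotone on each branch $I$, and there
\[
d\theta_0=G\,d\theta_N\le C(\sup_IG)^\varsigma(\cos\vf_N)^{1-\varsigma}\,|d\vf_N| .
\]
Together with \eqref{sum}, this proves \eqref{source}.

Taking $\eta=1$ in \eqref{source} and using \eqref{sum} for the last term of \eqref{three}, we get $V_1(\rho)\le CV(\rho)$. By the product rule, \eqref{source} then shows that the middle term of \eqref{three} is at most $C_n\big(\eta^{1-\varsigma}V(\rho)+\eta^{-1}\int\rho\,d\theta\big)$.

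\smallskip\noindent\textbf{Estimating the boundary term.}

\begin{lemma}\label{lem:complex}
For each $n\ge1$ there is $\delta>0$ such that $\sum_I\sup_IH_n\le Cn\vt^n$ for every beam of angle at most $\delta$.
\end{lemma}

\begin{proof}
By \eqref{sum}, the branches on which $G_n\le\eta$ contribute at most $C_n\eta^{1-\varsigma}$. Fix $\eta=\eta(n)$ so that this is at most $\vt^n$, and call a ray \emph{good} if $G_n>\eta$. By \eqref{Hn}, it suffices to show that at most $Cn$ branches contain a good ray.

By Lemma~\ref{lem:step}(a), a good ray has at most $Cn/\eta$ collisions in its $n$ steps. Each of them has $\cos\vf\ge c\eta$ and occurs at distance at least $c\eta^2$ from the other scatterers. Choose a good ray $z_*$ with the largest number of collisions. If $\delta$ is small in terms of $n$, we can continue every ray of the beam through the same sequence of reflections, ignoring other scatterers, and it stays as close to $z_*$ as we wish. A good ray really follows this continuation during its $n$ steps. Otherwise it would hit a scatterer that $z_*$ misses, and so hit it almost tangentially.

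Mark the collisions of $z_*$ other than those in a neck with $|x|<\ell_0/2$. Mark also their neighbours in the sequence, and the first and last collisions. By Lemma~\ref{lem:neck}(b), at most $Cn$ collisions are marked. Only marked collisions can be ends of long flights of the continued rays. Cut the beam wherever a marked collision point passes through a cut point of $\partial Q$. This happens at most once for each, since collision points move monotonically and very little.

In each of the resulting $Cn$ intervals, all good rays have the same number of collisions. A ray between two of them follows the same scatterers, since a scatterer cannot intercept only the middle of a thin diverging family. These rays have the same symbols, except for the type of the last flight. As in Lemma~\ref{lem:step}(c), they lie in at most $C$ branches.
\end{proof}

Now divide the $\theta$-axis into intervals $U$ of length $\delta$. Using $\sup_U\rho\le\operatorname{Var}_U\rho+\delta^{-1}\int_U\rho\,d\theta$ and Lemma~\ref{lem:complex} on each, we bound the last term of \eqref{three} by $Cn\vt^n\big(V(\rho)+\delta^{-1}\int\rho\,d\theta\big)$. Altogether,
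\[
V_n(\rho)\le\big(Cn\vt^n+C_n\eta^{1-\varsigma}\big)V(\rho)+C_{n,\eta}\int\rho\,d\theta .
\]
Choose $n$ and then $\eta$ so that the bracket is at most $1/2$. Integrating over a family of beams and iterating gives \eqref{lyu} and \eqref{lys}, with a larger $\vt<1$.

For the last claim, represent the function $1$ by converging pencils and pull it back $n$ times. Since $\int1\circ T^i=\lambda(M)$, the resulting representation of $1$ has total variation at most $C$. Each of its curves lies in one $n$-cylinder, and we keep those that lie in $A$. \qed

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We are now in case II. Let $\X\subset M$ be the set of flights for which the next long flight belongs to another cell. Off $\X$ we have $\kappa=0$, and $T$ preserves $\lambda$ and each $M_i$. For a cell $D'$ adjacent to $D_i$, let $X=X(i,D')$ be the set of flights in $M_i$ for which the next one belongs to $D'$. By Lemma~\ref{lem:neck}(b), these correspond bijectively to the crossings of the gap from $D_i$ to $D'$. Computing the flux through the gap gives
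\begin{equation}\label{flux}
\lambda(X)=2w\,\big(e^{E\cdot q_{D_iD'}}+o(1)\big).
\end{equation}

It suffices to prove the theorem along a subsequence of an arbitrary sequence $(w_k,E_k)\to(0,E)$, and we pass to subsequences freely. We drop the index $k$ from $T$, $\Lp$ and $M$.

The definitions of Section~\ref{common} also make sense for $w=0$, and give a map $T_\infty$ preserving $\lambda$ on sets $M^\infty_i$. Transversal collisions away from the cut points and contact points persist under perturbation. So outside a closed null set of lines, $1_{M_i}$, $T$, $\tau$ and the functions $f^*$ converge locally uniformly to their counterparts for $w=0$. In the $\zeta$-plane, a closed cell is an ordinary billiard table, bounded by three smooth dispersing arcs of nonzero curvature that meet in cusps. The billiard in such a table is ergodic by \v Reh\'a\v cek's theorem \cite{R}; see also \cite{CM2}. Hence $T_\infty$ is ergodic on each $M_i^\infty$.

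The proof rests on two facts. The first allows us to pass to the limit in the product of a density and an observable, although neither converges strongly.

\begin{proposition}\label{prop:cc}
Let $j_k\to\infty$, and let $h'_k,\psi'_k\ge0$ be bounded functions with
\[
\|\Lp^jh'_k\|_u\le C,\qquad\|\psi'_k\circ T^j\|_s\le C\qquad(0\le j\le j_k).
\]
Put $h_k=\Lp^{j_k}h'_k$ and $\psi_k=\psi'_k\circ T^{j_k}$. Along a subsequence, $h_k\lambda$ and $\psi_k\lambda$ converge weakly to measures with bounded densities $h_\infty$ and $\psi_\infty$, and
\[
\int h_k\psi_k\to\int h_\infty\psi_\infty .
\]
\end{proposition}

The second says that a particle rarely crosses two gaps in quick succession.

\begin{lemma}\label{lem:return}
Fix $L>0$ and $X=X(i,D')$. Uniformly in $j\le L\log(1/w)$,
\[
\lambda(T^{-j}X\cap M_i)=\lambda(X)+O(w^{11/10}),\qquad\lambda(T^{-j}X\setminus M_i)=O(w^{11/10}).
\]
\end{lemma}

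\begin{proof}[Proof of Theorem~\ref{thm:dense} given Proposition~\ref{prop:cc} and Lemma~\ref{lem:return}]
Put $j_k=\lceil\log w_k/\log\vt\rceil$. Take any $C^1$ probability densities $h^{(k)}$ and integers $n_k\ge\max\{w_k^{-2},n(h^{(k)})\}$, and put
\[
h'_k=\frac1{n_k}\sum_{n_k\le n<2n_k}\Lp^nh^{(k)},\qquad h_k=\Lp^{j_k}h'_k .
\]
The hypothesis of Proposition~\ref{prop:cc} on $h'_k$ holds, and
\begin{equation}\label{almost}
\int|\Lp^jh_k-h_k|\le2jw_k^2 .
\end{equation}

\smallskip\noindent\emph{Step 1: the limit density.}
The limit $h_\infty\lambda$ is absolutely continuous, so it gives no weight to the exceptional set of lines. By \eqref{almost} it is $T_\infty$-invariant. By ergodicity, $h_\infty$ is a constant $c_i$ on each $M_i^\infty$.

\smallskip\noindent\emph{Step 2: the flux through a gap.}
Let $X=X(i,D')$. This is a union of $1$-cylinders, so Proposition~\ref{prop:ly} and Lemma~\ref{lem:return} give
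\[
\|1_X\circ T^j\|_s\le C\vt^j+Cw_k\le Cw_k\qquad(j_k\le j\le2j_k).
\]
We may therefore apply Proposition~\ref{prop:cc} with $\psi'_k=1_X\circ T^{j_k}/\lambda(X)$. By Lemma~\ref{lem:return}, $\psi_\infty$ is a probability density on $M_i^\infty$. So $\int h_k\psi_k\to c_i$, and by \eqref{almost} and \eqref{flux},
\begin{equation}\label{exit}
\int_Xh_k=2w_k\,\big(c_i\,e^{E\cdot q_{D_iD'}}+o(1)\big).
\end{equation}
By \eqref{almost}, the masses entering and leaving $M_i$ in one step agree up to $O(w_k^2)$. In view of \eqref{exit} and \eqref{rates}, the vector $(c_iZ_{D_i}(E))$ is stationary for the random walk modulo $\Lambda$. Hence
\begin{equation}\label{ci}
\frac{c_iZ_{D_i}(E)}{\sum_lc_lZ_{D_l}(E)}=P_i(E),
\end{equation}
and in particular every $c_i$ is positive.

\smallskip\noindent\emph{Step 3: uniqueness.}
Theorem~\ref{thm:finite} applies to each table $Q_{w_k}$. Suppose that for every $k$ there are two steady states, and let $A_k,A_k^*\subset M$ be the sets of flights in their basins. By Lemma~\ref{lem:expansive}, whether a flight lies in a basin depends only on its sequence of future symbols. So these Borel sets belong to $\F$ modulo null sets, and $\lambda(A_k)\ge c$ by Lemma~\ref{lem:future}.

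Concentrate $h^{(k)}$ at a density point of $A_k^*$, so that $\int_{A_k}h_k=\int_{A_k}h^{(k)}\to0$. The function $h_k$ is bounded. So we can approximate $A_k$ by a union $A'_k$ of cylinders of one length, so well that
\[
\int h_k\cdot1_{A'_k}\circ T^{j_k}\to0,\qquad\lambda(T^{-j_k}A'_k)\ge c/2 .
\]
Each $T^{-j}A'_k$ is a union of cylinders of one length, so Proposition~\ref{prop:cc} applies to $\psi'_k=1_{A'_k}$. It gives $\lim\int h_k\psi_k\ge\frac c2\min_ic_i>0$, a contradiction. So for small $w$ there is a single steady state, and its basin has full measure.

\smallskip\noindent\emph{Step 4: the current.}
Let $\nu_k$ be the steady state and $J_k$ its current. A branch has angle at most $C\sup G$. By Lemma~\ref{lem:step}, the set of flights whose step has $N$ collisions therefore has $h\lambda$-measure at most $C\|h\|_ue^{-cN\sqrt w}$. Since $\tau\le C(1+Nw)$, this has two consequences.

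First, for fixed $k$ the functions $\tau\circ T^n$ are bounded in $L^2(h^{(k)}\lambda)$. The Birkhoff sums of $\kappa-J_k\tau$ and of $f^*-\nu_k(f)\tau$ are almost surely negligible compared with those of $\tau$. By uniform integrability, we can choose $n_k$ so large that
\begin{equation}\label{ratio}
\int h_k\,(\kappa-J_k\tau)=o(w_k),\qquad\int h_k\,(f^*-\nu_k(f)\tau)=o(1).
\end{equation}

Second, the steps with $N>1/w_k$ contribute $o(1)$ to $\int h_k\tau$, and $\tau\le C$ on the others. So Step 1 gives
\[
\int h_kf^*\to\sum_ic_i\int_{M_i^\infty}f^*=\sum_ic_i\int_{D_i\times S^1}f\,e^{E\cdot q}\,dq\,dv,\qquad\int h_k\tau\to2\pi\sum_ic_iZ_{D_i}(E).
\]
With \eqref{ci} and \eqref{ratio}, this proves (b). Finally, $\kappa=\kappa(D')$ on $X(i,D')$ and $\kappa=0$ off $\X$. So \eqref{exit} gives
\[
\frac{J_k}{w_k}\to\frac{\sum_i\sum_{D'}c_i\,e^{E\cdot q_{D_iD'}}\,\kappa(D')}{\pi\sum_lc_lZ_{D_l}(E)}=j(E),
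\]
which is (a).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cc}}
The masses are bounded, so weak limits exist. Let $f\ge0$ be $C^1$ and fix $j$. By Lemma~\ref{lem:pair}, \eqref{smooth} and \eqref{lys},
\[
\int h_kf=\int\Lp^{j_k-j}h'_k\cdot f\circ T^j\le C\vt^j|f|_{C^1}+C\max_{i\le j}\int f\circ T^i .
\]
Since $\lambda(\X)\to0$, we have $\int f\circ T^i\le\int f+o(1)$. Letting $k\to\infty$ and then $j\to\infty$ shows that $h_\infty$ exists and is bounded. The same argument with \eqref{lyu} applies to $\psi_\infty$. Both vanish outside $\bigcup M_i^\infty$.

Choose representations of $h_k$ and $\psi_k$ in which every density has $V(\rho)=1$ and the total weight is at most $C$. For $\ve>0$, let $\rho^\ve$ be obtained from $\rho$ by taking the infimum over intervals of radius $\ve$ and then the average over intervals of radius $\ve$. Then
\[
0\le\rho^\ve\le\rho,\qquad\operatorname{Lip}\rho^\ve\le1/\ve,\qquad V(\rho-\rho^\ve)\le2,\qquad\int(\rho-\rho^\ve)\,d\theta\le C\ve .
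\]
Let $h_k^\ve\le h_k$ and $\psi^\ve_k\le\psi_k$ be the corresponding superpositions. For fixed $j$ and large $k$,
\begin{align*}
0\le\int h_k\psi_k-\int h_k^\ve\psi_k^\ve
&\le\int\Lp^j(h_k-h_k^\ve)\cdot\psi'_k\circ T^{j_k-j}+\int\Lp^{j_k-j}h'_k\cdot(\psi_k-\psi_k^\ve)\circ T^j\\
&\le C\vt^j+C^{j+1}\ve ,
\end{align*}
by Lemma~\ref{lem:pair} and Proposition~\ref{prop:ly}. This can be made arbitrarily small by choosing $j$ and then $\ve$. The weak limits $h_\infty^\ve\le h_\infty$ and $\psi_\infty^\ve\le\psi_\infty$ are within $C\ve$ of $h_\infty$ and $\psi_\infty$ in $L^1$. It therefore suffices to prove $\int h_k^\ve\psi_k^\ve\to\int h^\ve_\infty\psi^\ve_\infty$ for fixed $\ve$.

Form the function $\Pi$ of Lemma~\ref{lem:pair} from $h_k^\ve$ and $\psi_k^\ve$. The densities in \eqref{Pi} are now Lipschitz and vanish at the ends of their curves, so $\operatorname{Lip}\Pi\le C/\ve$. Let $\chi_\delta$ be a smooth mollifier of width $\delta$ in the variable $p$. Then
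\[
\Big|\int h_k^\ve\psi_k^\ve-\int h_k^\ve\,(\chi_\delta*\psi_k^\ve)\Big|=\Big|\Pi(0)-\int\chi_\delta(t)\Pi(t)\,dt\Big|\le C\delta/\ve .
\]
The functions $\chi_\delta*\psi_k^\ve$ are superpositions of $\rho^\ve_\alpha(\theta)\,\chi_\delta(p-p_\alpha(\theta))$. They are thus uniformly Lipschitz in $(\theta,p)$, and so converge uniformly to $\chi_\delta*\psi^\ve_\infty$. Letting $k\to\infty$ and then $\delta\to0$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:return}}
Let $B_1$ be the set of long flights that end on a wall with $s\le Cw^{3/10}$, where $C$ is from Lemma~\ref{lem:neck}(c). Let $B_1'$ be its time reversal, and let $B_2$ be the set of flights that pass through a neck without touching it. Put $B=B_1\cup B_2$. By Lemma~\ref{lem:neck}(c),
\[
\X\subset B,\qquad T(\X\setminus B_2)\subset B'_1 .
\]
Flights in $B_1$ end with $\cos\vf\le Cw^{3/10}$, by Lemma~\ref{lem:neck}(a). Representing $1_{B_1}$ by the pencils that converge to their final points gives
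\[
\lambda(B_1)\le Cw^{9/10},\qquad\|1_{B_1}\|_s+\|1_{B'_1}\|_u\le Cw^{3/5}.
\]

The set $B_2$ is a union of types and has measure $O(w)$. Its flights make an angle $O(\sqrt w)$ with the axis of the neck. In the limit table, this axis separates two discs of the cell and so meets the third transversally. Hence the final points of these flights fill a set of length $O(\sqrt w)$, and $\|1_{B_2}\|_s\le C\sqrt w$. A converging beam in $B_2$ passes through the gap at distance at least $c$ from its focal points, so it has angle $O(w)$. Therefore $\int_{B_2}\psi\le Cw\|\psi\|_s$ for all $\psi\ge0$.

Put $m_j=\lambda(T^{-j}B)$ and $v_j=\|1_B\circ T^j\|_s$, and for $j\ge1$ put $e_j=\lambda(\X\cap T^{-j}B)$. Since $T$ preserves $\lambda$ off $\X$, we have $m_j\le m_{j-1}+e_j$. By Lemma~\ref{lem:pair} and \eqref{lys},
\[
e_j\le C\int_{B'_1}1_B\circ T^{j-1}+\int_{B_2}1_B\circ T^j\le Cw^{3/5}v_{j-1},\qquad v_j\le C\vt^j\sqrt w+C\max_{i\le j}m_i .
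\]
Let $\Sigma$ be the sum of the $e_j$ over $1\le j\le L\log(1/w)$. Then
\[
\Sigma\le Cw^{3/5}\Big(\sqrt w+L\log(1/w)\,\big(w^{9/10}+\Sigma\big)\Big),
\]
and so $\Sigma=O(w^{11/10})$.

Finally, $X\subset B$ gives $\lambda(T^{-j}X)\le\lambda(X)+\Sigma$. Define $Y_0=X$ and $Y_j=T^{-1}Y_{j-1}\setminus\X$. Then $Y_j\subset T^{-j}X\cap M_i$, and
\[
\lambda(Y_j)=\lambda(Y_{j-1}\setminus T\X)\ge\lambda(Y_{j-1})-Ce_j .
\]
Hence $\lambda(Y_j)\ge\lambda(X)-C\Sigma$, and both claims follow. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

We return to Euclidean lengths. The thermostat damps the bounces of a particle that skips along a smooth wall. We replace the wall by thin convex scatterers that overlap like roof tiles, and show that the damping dominates their roughness.

\subsection{Skipping along a curve}
Choose a primitive $l\in\Lambda$ making an angle in $(0,\pi/2)$ with $E$. Take $n$ distinct closed lines of direction $l$ on the torus. Perturb them slightly in $C^3$ to disjoint analytic closed curves that are not straight and have distinct lengths.

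Near one of these curves use Fermi coordinates $(s,y)$, with unit tangent $\mathbf t$, normal $\mathbf n$ satisfying $E\cdot\mathbf n<0$, and curvature defined by $\mathbf t'=k\mathbf n$. Write $v=\mathbf t\cos\phi+\mathbf n\sin\phi$, and put $F=k-E\cdot\mathbf n$ and $E_t=E\cdot\mathbf t$. Equation \eqref{flow} becomes
\[
\dot s=\frac{\cos\phi}{1-ky},\qquad\dot y=\sin\phi,\qquad\dot\phi=-F(s)-E_t\phi+O(\phi^2+|y|).
\]
Since the curve is close to a line, $F>0$ and $E_t>F'/F$.

A trajectory leaving $y=0$ at a small angle $\phi_1>0$ returns after time $2\phi_1/F+O(\phi_1^2)$, at some angle $-\phi_2$. In between, $y=O(\phi_1^2)$ and
\[
\frac d{dt}\Big(\frac{\phi^2}2+Fy\Big)=-E_t\phi^2+F'y+O(\phi_1^3).
\]
Up to $O(\phi_1^4)$, we have $\int\phi^2dt=2\phi_1^3/(3F)$ and $\int y\,dt=2\phi_1^3/(3F^2)$. Hence
\begin{equation}\label{damp}
\phi_2\le\phi_1-c\phi_1^2 .
\end{equation}

\subsection{The tiles}
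Fix a small $\phi_0>0$. Let $\ell$ be a much smaller number that divides the length of the curve, and put $\omega=\ell^{1/4}$. Tile $m$ is the ellipse with semi-axes $\ell$ and $\ell^{3/2}$, centred at $(s,y)=(m\ell,-2\omega\ell)$, whose major axis makes angle $\omega$ with $\mathbf t$. Its curvature is at least $\ell^{-1/2}$. It lies within $O(\ell^{3/2})$ of the segment
\[
y=-2\omega\ell+\omega(s-m\ell),\qquad|s-m\ell|\le\ell .
\]
Since $\omega\ell\gg\ell^{3/2}$, the tiles are disjoint and lie in the strip $-4\omega\ell<y<0$.

Let $s_m$ be the largest value of $s$ on tile $m$. Define the \emph{roof} over $s_{m-1}<s\le s_m$ to be the upper boundary of tile $m$. All tiles lie on or below the roof, and the roof jumps downwards at each $s_m$. Each piece of the roof starts near the middle of its tile, so its angle of inclination $\sigma$ is at most $2\omega$. A particle above the roof with $\dot s>0$ can therefore collide only with the roof. At a collision $\phi_-<\sigma$ and $\phi_+=2\sigma-\phi_-$, so
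\begin{equation}\label{tile}
\phi_-<\phi_+\le4\omega-\phi_- .
\end{equation}

Suppose the particle enters $y<0$ at a small angle $-\phi_2$. While $\phi<0$, the height decreases, collisions increase $\phi$, and in flight $d(\phi^2)\le C|dy|$. Each such period starts with $\phi=-\phi_2$ or $\phi=0$. So $\phi\ge-\phi_2-C\sqrt{\omega\ell}$ as long as $y\le0$. Since $\phi$ decreases in flight, \eqref{tile} gives $\phi\le\phi_2+C\omega$ as long as $y\le0$.

Combine this with \eqref{damp}. A particle that leaves $y=0$ at an angle at most $\phi_0$ next leaves it, if at all, at an angle at most
\[
\phi_0-c\phi_0^2+C\omega\le\phi_0 ,
\]
provided $\ell$ is small. So a set of initial conditions of positive measure stays forever in the layer $|y|\le C\phi_0^2$, with $\dot s=1+O(\phi_0^2)$. Any asymptotic velocity of such a trajectory equals $(1+O(\phi_0^2))\,l$ divided by the length of the curve. For small $\phi_0$, the $n$ curves give disjoint ranges of velocities.

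\subsection{Closing the horizon}
None of the curves contains an arc of a solution of \eqref{flow}, for any field $E'$. If one did, by analyticity it would be a solution throughout. But the angle between $v$ and $E'$ is monotone along solutions, so a closed solution is straight. By compactness there is $\delta\in(0,\ve/(2|E|))$ such that, for $|E'|\le|E|$, every solution of length $\ve/(2|E|)$ contains a point at distance more than $3\delta$ from the curves. Choose $\phi_0$ so that the layers lie within distance $\delta$ of the curves, and then choose the tiles.

Take any $\Lambda$-periodic configuration of disjoint discs with finite horizon for straight lines. Shrink it by a large integer factor, and keep only the discs at distance more than $\delta$ from the curves. At the scale of these discs, solutions of \eqref{flow} are almost straight. So every solution of length $\delta$ that starts at distance more than $3\delta$ from the curves enters one of them.

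The tiles and discs form a table with $|E|\,\tau_{\max}(E')\le\ve$ for all $|E'|\le|E|$, and with $\K_{\min}$ as large as we wish. By Theorem~\ref{thm:finite}, almost every trapped trajectory lies in the basin of a steady state. The $n$ layers therefore give $n$ steady states with distinct currents. \qed

\begin{thebibliography}{CELS}

\bibitem[BDL]{BDL} F. Bonetto, D. Daems and J. L. Lebowitz, \emph{Properties of stationary nonequilibrium states in the thermostatted periodic Lorentz gas I: the one particle system}, J. Stat. Phys. \textbf{101} (2000), 35--60.

\bibitem[Ch]{Ch} N. Chernov, \emph{Sinai billiards under small external forces}, Ann. Henri Poincar\'e \textbf{2} (2001), 197--236; II, ibid. \textbf{9} (2008), 91--107.

\bibitem[CD]{CD} N. Chernov and D. Dolgopyat, \emph{Brownian Brownian motion I}, Mem. Amer. Math. Soc. \textbf{198} (2009), no. 927.

\bibitem[CELS]{CELS} N. Chernov, G. Eyink, J. L. Lebowitz and Ya. G. Sinai, \emph{Steady-state electrical conduction in the periodic Lorentz gas}, Comm. Math. Phys. \textbf{154} (1993), 569--601.

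\bibitem[CM1]{CM1} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, Amer. Math. Soc., 2006.

\bibitem[CM2]{CM2} N. Chernov and R. Markarian, \emph{Dispersing billiards with cusps: slow decay of correlations}, Comm. Math. Phys. \textbf{270} (2007), 727--758.

\bibitem[CZZ]{CZZ} N. Chernov, H.-K. Zhang and P. Zhang, \emph{Electrical current in Sinai billiards under general small forces}, J. Stat. Phys. \textbf{153} (2013), 1065--1083.

\bibitem[DL]{DL} M. F. Demers and C. Liverani, \emph{Recent progress in the application of transfer operators to dispersing billiards}, arXiv:2606.10155.

\bibitem[DZ]{DZ} M. F. Demers and H.-K. Zhang, \emph{A functional analytic approach to perturbations of the Lorentz gas}, Comm. Math. Phys. \textbf{324} (2013), 767--830.

\bibitem[D]{D} C. P. Dettmann, \emph{Diffusion in the Lorentz gas}, Commun. Theor. Phys. \textbf{62} (2014), 521--540.

\bibitem[DM]{DM} C. P. Dettmann and G. P. Morriss, \emph{Crisis in the periodic Lorentz gas}, Phys. Rev. E \textbf{54} (1996), 4782--4790.

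\bibitem[DW]{DW} D. Dolgopyat and P. Wright, \emph{The diffusion coefficient for piecewise expanding maps of the interval with metastable states}, Stoch. Dyn. \textbf{12} (2012), 1150005.

\bibitem[GHW]{GHW} C. Gonz\'alez-Tokman, B. Hunt and P. Wright, \emph{Approximating invariant densities of metastable systems}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1345--1361.

\bibitem[KL]{KL} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa \textbf{28} (1999), 141--152.

\bibitem[LY]{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem[Ma]{Ma} J. Machta, \emph{Power law decay of correlations in a billiard problem}, J. Stat. Phys. \textbf{32} (1983), 555--564.

\bibitem[MZ]{MZ} J. Machta and R. Zwanzig, \emph{Diffusion in a periodic Lorentz gas}, Phys. Rev. Lett. \textbf{50} (1983), 1959--1962.

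\bibitem[MH]{MH} B. Moran, W. G. Hoover and S. Bestiale, \emph{Diffusion in a periodic Lorentz gas}, J. Stat. Phys. \textbf{48} (1987), 709--726.

\bibitem[Mu]{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa \textbf{5} (1978), 489--507.

\bibitem[R]{R} J. \v Reh\'a\v cek, \emph{On the ergodicity of dispersing billiards}, Random Comput. Dynam. \textbf{3} (1995), 35--55.

\bibitem[W]{W} M. P. Wojtkowski, \emph{W-flows on Weyl manifolds and Gaussian thermostats}, J. Math. Pures Appl. \textbf{79} (2000), 953--974.

\end{thebibliography}

\end{document}
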